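\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Self-affine tilings by convex polytopes]{Self-affine tilings by convex polytopes: Expansions and Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear maps $\varphi$ of $\R^d$ which are expansions of self-affine tilings with polyhedral tiles. They are the maps which satisfy the Perron condition of Thurston, Kenyon and Solomyak and have a diagonalizable power whose eigenvalues are Perron numbers. For each of them the tiles can be taken convex, and the expansion is $\varphi$ itself rather than a power. In the plane, $\lambda\in\C$ is the expansion of a polygonal self-similar tiling exactly when it is a complex Perron number and $\lambda/|\lambda|$ is a root of unity. We also determine the possible finite symmetry groups. For instance, a real factor $\mu>1$ is compatible with convex tiles and $n$-fold symmetry exactly when $\mu$ is a Perron number and $\cos(2\pi/n)\in\Q(\mu)$.
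\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a linear map of $\R^d$ whose eigenvalues all have modulus greater than $1$. A {\it tile} is a non-empty compact set equal to the closure of its interior, and a {\it tiling} $\T$ is a covering of $\R^d$ by tiles with disjoint interiors. The tiles are divided into finitely many {\it types}, and tiles of one type are translates of each other. Following \cite{KS}, we call $\T$ {\it self-affine with expansion $\varphi$} if the following hold.
\begin{itemize}
\item For each tile $T$, the set $\varphi T$ is a union of tiles. If $T$ and $T+t$ have the same type, then translation by $\varphi t$ carries the tiles in $\varphi T$ to those in $\varphi(T+t)$, preserving types.
\item $\T$ has {\it finite local complexity} (FLC): up to translation there are finitely many patches of diameter below any given bound.
\item $\T$ is {\it repetitive}: the translated copies of each patch, with its types, are relatively dense.
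\end{itemize}
If $\varphi$ is a similarity, $\T$ is called {\it self-similar}. A tile is {\it polyhedral} if it is a finite union of $d$-dimensional convex polytopes.

A {\it Perron number} is a real algebraic integer $\nu>1$ whose other conjugates have modulus less than $\nu$. Thurston \cite{Th} asked which maps $\varphi$ are expansions. For $d=1$ the answer, that $|\varphi|$ is a Perron number, comes from Lind \cite{Li}. Extending work of Thurston and Kenyon, Kenyon and Solomyak \cite[Theorem 3.1]{KS} proved that an expansion which is diagonalizable over $\C$ satisfies the condition
\begin{itemize}
\item[(P)] every eigenvalue $\lambda$ of $\varphi$ is an algebraic integer, and every conjugate of $\lambda$ of modulus at least $|\lambda|$ is an eigenvalue of $\varphi$ whose multiplicity is at least that of $\lambda$.
\end{itemize}
Kwapisz \cite{Kw} treated the non-diagonalizable case. For the map $z\mapsto\lambda z$ of $\C$, condition (P) says that $\lambda$ is a {\it complex Perron number}.

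In the converse direction, Kenyon's construction \cite{Ke} realizes a sufficiently high power of any complex Perron number (see \cite[\S1]{KS} on why a power is needed there). Its tile boundaries are limits of repeatedly redrawn curves, and are in general fractal. The classical examples, on the other hand, are made of polygons. We are not aware of an earlier answer to Thurston's question for polyhedral tiles, even for similarities of the plane. We give the answer in all dimensions.

\begin{theorem}\label{Main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\varphi$ is the expansion of a self-affine tiling with polyhedral tiles.
\item[(b)] $\varphi$ is the expansion of a self-affine tiling by convex polytopes.
\item[(c)] $\varphi$ satisfies {\rm (P)}, and for some $k\ge1$ the map $\varphi^k$ is diagonalizable and all its eigenvalues are Perron numbers.
\end{enumerate}
\end{theorem}

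The second half of (c) does not follow from (P), even for real diagonal matrices (see Example \ref{Diag}).

Much of the work on polygonal substitutions concerns rotational symmetry. Rules based on $n$-fold symmetry were found by Nischke and Danzer \cite{ND}, Harriss \cite{Ha}, G\"ahler, Kwan and Maloney \cite{GKM}, Maloney \cite{Ma}, Kari and Rissanen \cite{KR} and Pautze \cite{Pa}, for particular inflation factors in cyclotomic fields. Kenyon \cite[Theorem 3]{Ke} considered rotational symmetry for general planar tiles. Let $G$ be a finite subgroup of $\GL_d(\R)$. We call $\T$ {\it $G$-symmetric} if each element of $G$ permutes the tiles and takes tiles of equal type to tiles of equal type. The next theorem contains the existence part of Theorem \ref{Main}.

\begin{theorem}\label{Sym}
Suppose that $\varphi^k=\nu I$ with $k\ge1$ and $\nu>1$, and let $G\subset\GL_d(\R)$ be a finite group normalized by $\varphi$. There is a $G$-symmetric self-affine tiling by convex polytopes with expansion $\varphi$ if and only if $\nu$ is a Perron number and, in some basis of $\R^d$, both $\varphi$ and all elements of $G$ have entries in $\Q(\nu)$.
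\end{theorem}

In the basis $1,e^{2\pi i/n}$ of $\C$, the dihedral group of order $2n$ has entries in $\Z[2\cos(2\pi/n)]$, and $2\cos(2\pi/n)$ is the trace of a rotation in it. This gives the following.

\begin{cor}\label{Nfold}
Let $n\ge3$ and $\mu>1$. There is a self-similar tiling by convex polygons with expansion $z\mapsto\mu z$ and $n$-fold rotational symmetry about the origin if and only if $\mu$ is a Perron number and $\cos(2\pi/n)\in\Q(\mu)$. In that case the symmetry can be taken dihedral.
\end{cor}

For similarities, allowing curved boundaries of finite area produces no further expansions.

\begin{theorem}\label{Rect}
Let $\varphi=\mu O$ with $\mu>1$ and $O$ orthogonal. The following are equivalent.
\begin{enumerate}
\item[(a)] $\varphi$ is the expansion of a self-similar tiling whose tile boundaries have finite $(d-1)$-dimensional Hausdorff measure.
\item[(b)] $\varphi$ is the expansion of a self-similar tiling by convex polytopes.
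\item[(c)] $\varphi$ satisfies {\rm (P)} and $O$ has finite order.
\end{enumerate}
\end{theorem}

\begin{cor}
A number $\lambda\in\C$ with $|\lambda|>1$ is the expansion of a self-similar tiling by polygons, or equivalently by convex polygons, if and only if it is a complex Perron number and $\lambda/|\lambda|$ is a root of unity.
\end{cor}

That polygons force a rational angle is a familiar observation, and Cawley \cite{Ca} found an obstruction of the same kind for piecewise smooth Markov partitions. Our main task is existence.

\begin{rem}
A flat boundary stays flat under inflation, and the tiles on its two sides may meet in infinitely many ways. So the difficulty is to keep FLC. We cut along hyperplanes in finitely many directions and control each of them through the conjugates of its intercept. Akiyama and Caalim \cite[\S4]{AC} used this device for the discontinuity lines of rotational beta transformations, where a Pisot hypothesis keeps the conjugates bounded. For a general Perron number they are unbounded. We compare them with a continuous function which satisfies the conjugate equations of all earlier cuts exactly (Lemma \ref{Interp}).

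Three ideas are taken from Kenyon \cite{Ke}: a high power of the expansion flattens the lift of a patch to a lattice, a central tile with its annuli is planted in every large tile, and neighbors are allowed to be one step out of phase.
\end{rem}

\begin{rem}
Our tilings need not be face-to-face, and we make no attempt to keep the number of types small. We do not know whether the tiles can always be simplices.
\end{rem}

\section{Proof of Theorem \ref{Main}}

In this section we assume Theorem \ref{Sym}, which is proved independently in \S\ref{S}. Clearly (b) implies (a).

Assume (a). Near a point $x$, each tile $T\ni x$ coincides with $x+C(T,x)$, where $C(T,x)$ is a finite union of convex polyhedral cones. Define the linear subspace
$$
S(x)=\{u\in\R^d\mid C(T,x)+\R u=C(T,x)\text{ for all tiles }T\ni x\}.
$$
For $y$ close to $x$ we have
\begin{equation}\label{Near}
S(y)\supset S(x)+\R(y-x).
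\end{equation}
If in addition $y-x\in S(x)$, then $x$ and $y$ lie in the same tiles and have the same cones. Since $\varphi T$ is a union of tiles, $\varphi C(T,x)$ is a union of cones $C(T',\varphi x)$. Hence
\begin{equation}\label{Push}
S(\varphi x)\subset\varphi S(x).
\end{equation}

Call $x$ a {\it node} if $S(x)=0$. By (\ref{Near}), a bounded set contains finitely many nodes. Suppose that $S(x)=\R u$ is a line. The points $y\in x+\R u$ with $S(y)=\R u$ form an open subset of $x+\R u$. The component containing $x$ stays inside one tile, so it is bounded, and its end points are nodes by (\ref{Near}). Call its closure an {\it edge}. By FLC there are finitely many edges up to translation. By (\ref{Push}), $\varphi$ maps nodes to nodes and each edge onto a concatenation of edges. Thus $\varphi$ permutes the directions of the edges. For some $k$, each of these directions is an eigendirection of $\varphi^k$ with positive eigenvalue.

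These directions span $\R^d$. Indeed, let $x$ be a vertex of the convex hull of a tile $T$. The convex hull of $C(T,x)$ is a pointed polyhedral cone with interior. Its extreme rays span $\R^d$ and lie in $C(T,x)$. Let $u$ generate one of them, and put $y=x+\varepsilon u$ for a small $\varepsilon>0$. The only line through $0$ in $C(T,y)$ is $\R u$, so (\ref{Near}) gives $S(y)=\R u$.

Therefore $\varphi^k$ is diagonalizable, and each eigenvalue $\nu$ of $\varphi^k$ belongs to an edge direction. Let $l$ be the vector of the distinct lengths of the edges in that direction. Then $\nu l=Ml$ for a non-negative integer matrix $M$. Since $l$ is positive, $\nu$ is the spectral radius of $M$. By the Perron--Frobenius theorem, each conjugate of $\nu$ either has smaller modulus or is $\nu$ times a root of unity. After replacing $k$ by a multiple, all eigenvalues of $\varphi^k$ are Perron numbers. Finally, $\varphi$ is diagonalizable over $\C$ because $\varphi^k$ is, so (P) holds by \cite[Theorem 3.1]{KS}. This proves (c).

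Assume (c). Let $V_\nu$ be the eigenspace of $\varphi^k$ for an eigenvalue $\nu$. It is invariant under $\varphi$. Let $\lambda$ be an eigenvalue of $\varphi|V_\nu$, and let $\lambda'$ be conjugate to $\lambda$ over $\Q(\nu)$. Then $\lambda'^k=\nu$, so $|\lambda'|=|\lambda|$. Applying (P) to $\lambda$ and then to $\lambda'$, we see that they have the same multiplicity in $\varphi|V_\nu$. Hence the characteristic polynomial of $\varphi|V_\nu$ has coefficients in $\Q(\nu)$. Being semisimple, $\varphi|V_\nu$ is conjugate over $\R$ to the direct sum of the companion matrices of its irreducible factors over $\Q(\nu)$.

Theorem \ref{Sym} with trivial $G$ now gives a self-affine tiling of each $V_\nu$ by convex polytopes. The product of these tilings has FLC, is repetitive, and is self-affine with expansion $\varphi$. This proves (b).
\qed

\section{Proof of Theorem \ref{Sym}}\label{S}

Suppose that the tiling exists. It is also self-affine with expansion $\nu I$, so $\nu$ is a Perron number by (P). Let $\Xi$ be the set of translation vectors between tiles of the same type. We use a theorem of Kenyon and Solomyak, proved in \cite{So}: for a self-similar tiling with expansion $\nu I$, $\nu>1$, there is a basis $b_1,\dots,b_d$ of $\R^d$ with $\Xi\subset\Z[\nu]b_1+\dots+\Z[\nu]b_d$. Since $\Xi$ spans $\R^d$, its span over $\Q(\nu)$ is $\sum\Q(\nu)b_j$. Both $\varphi$ and $G$ map $\Xi$ into itself, so they have entries in $\Q(\nu)$ in this basis.

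The rest of the section proves the converse. Put $K=\Q(\nu)$ and $\mu=\nu^{1/k}$, and assume that $\varphi$ and $G$ lie in $\GL_d(K)$.

\medskip\noindent{\it Conjugates.}
Let $\Gamma=\{\varphi^j\gamma\mid j\in\Z,\ \gamma\in G\}$. This is a group, and $\ell(\varphi^j\gamma)=j$ defines a homomorphism to $\Z$ with kernel $G$. The maps $\mu^{-\ell(A)}A$ with $A\in\Gamma$ form a finite group. So we can fix a Euclidean norm on $V=\R^d$ with
$$
|Ax|=\mu^{\ell(A)}|x|\qquad(A\in\Gamma).
$$

Write $K\otimes_\Q\R=\R\times K_\perp$, where the first factor is given by the inclusion $K\subset\R$ and $K_\perp$ collects the other archimedean places. Let $a\mapsto a^*$ be the natural map $K\to K_\perp$. We apply it entrywise to vectors, matrices and affine maps over $K$. Put $V^*=K_\perp^d$, which is zero if $K=\Q$, and give $V^*$ a norm invariant under all $\gamma^*$ with $\gamma\in G$. Since $\nu$ is a Perron number,
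\begin{equation}\label{Flat}
\mu^{-m}\|(\varphi^m)^*\|\to0\qquad(m\to\infty).
\end{equation}

A hyperplane $W=\{x\mid a\cdot x=b\}$ with $a\in K^d$ and $b\in K$ is called {\it rational}. We attach to it the affine subspace
$$
W^*=\{y\in V^*\mid a^*\cdot y=b^*\}.
$$
If $v\in W\cap K^d$, then $v^*\in W^*$. A polytope is {\it rational} if its vertices lie in $K^d$.

A {\it dissection} is a family of rational convex $d$-polytopes with disjoint interiors whose union $U$ is open, and which is locally finite in $U$. The {\it corona} of a member $Q$ is the set of members meeting $Q$, with $Q$ marked. The {\it second corona} consists of the members which meet a member of the corona.

\begin{lem}\label{Interp}
To each dissection one can attach a continuous map $f:U\to V^*$, piecewise affine on each member, with the following properties.
\begin{enumerate}
\item If $x$ lies on a facet of a member and $W$ is the hyperplane of that facet, then $f(x)\in W^*$.
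\item The restriction of $f$ to a member depends only on its corona.
\item If the dissection is moved by an affine bijection $\psi$ defined over $K$, then $f$ is replaced by $\psi^*\circ f\circ\psi^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in U$, take in each member containing $x$ the smallest face which contains $x$, possibly the member itself. Let $F(x)$ be the intersection of these faces. It is a rational polytope. Its relative interior is the intersection of their relative interiors, and contains $x$.

Let $y$ be in the relative interior of $F(x)$. The members containing $x$ have the same tangent cones at $y$ as at $x$, so they cover a neighborhood of $y$. No other member can then contain $y$, and $F(y)=F(x)$. If instead $y$ is on the relative boundary of $F(x)$, then $y$ lies in a proper face of one of the faces above. In that case $F(y)$ is contained in the relative boundary of $F(x)$. Thus the relative interiors of the sets $F(x)$ partition $U$, and the relative boundary of each is a finite union of such sets of lower dimension.

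Define $f$ on $F=F(x)$ by induction on the dimension. Let $b_F\in K^d$ be the mean of the vertices of $F$. Put $f(b_F)=b_F^*$, and extend $f$ affinely along each segment from $b_F$ to the relative boundary of $F$. The result is continuous and piecewise affine, and it satisfies (2) and (3). The same induction shows that $f(F)\subset W^*$ whenever $F$ lies in a rational hyperplane $W$. This gives (1).
\end{proof}

\medskip\noindent{\it The seed.}
Take a rational convex polytope which contains the closed unit ball and lies in the open ball of radius $\mu$. Let $B$ be the intersection of its images under $G$. Then $B$ and $\varphi^{-1}B$ are $G$-invariant, and $\varphi^{-1}B$ lies in the interior of $B$.

Choose a finite $G$-invariant set $\A$ of rational hyperplanes. We require it to contain the facet hyperplanes of $B$ and of $\varphi^{-1}B$ and, for each $\gamma\in G\setminus\{I\}$, a hyperplane containing the fixed space of $\gamma$. The closure of $B\setminus\varphi^{-1}B$ is a union of closed chambers of $\A$. An element of $G$ which preserves such a chamber fixes its centroid, so $G$ permutes these chambers freely. Let $E_1,\dots,E_s$ represent the orbits.

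Take a finite subset of $K^d$ containing a $\Q$-basis of $K^d$ and a point of each member of $\A$. Let $\Lambda$ be the additive group generated by its images under all $A\in\Gamma$ with $\ell(A)\ge0$. Since $\nu$ is an algebraic integer, $\Lambda$ is finitely generated. So $\{(p,p^*)\mid p\in\Lambda\}$ is a lattice in $V\times V^*$. Fix $c_0$ such that
\begin{equation}\label{Cover}
\text{each }(x,y)\in V\times V^*\text{ admits }p\in\Lambda\text{ with }|p-x|\le c_0,\ |p^*-y|\le c_0.
\end{equation}
Keeping $\Lambda$ fixed, multiply $B$, $\A$ and the $E_j$ by a large integer, so that $B$ contains the ball of radius $c_0+1$ about $0$. Let $D$ be the diameter of $B$.

A {\it wall} is a hyperplane which passes through a point of $\Lambda$ and is parallel to $AW$ for some $A\in\Gamma$ and $W\in\A$. The members of $\A$ are walls. Translations by $\Lambda$, and maps $A\in\Gamma$ with $\ell(A)\ge0$, take walls to walls. Since $\varphi^k$ is scalar, the walls have finitely many directions.

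It follows that there are an integer $N\ge1$ and a constant $c_1$ with the following property. If walls $W_1,\dots,W_d$ meet in a single point $v$, then
\begin{equation}\label{Vertex}
v\in N^{-1}\Lambda,\qquad |y-v^*|\le c_1\max_j\dist(y,W_j^*)\quad(y\in V^*).
\end{equation}
Indeed, $v$ is obtained from points of $\Lambda$ on the $W_j$ by one of finitely many $K$-linear maps. The matrix of the $d$ equations stays invertible over $K_\perp$, so the maximum is a norm of $y-v^*$, and only finitely many norms occur. Put
$$
c_2=\max_{W\in\A}\dist(0,W^*),\qquad c_3=c_1(2D+2c_0+c_2),\qquad
\kappa=\max_{|\ell(A)|\le1}\|A^*\|.
$$

A {\it cell} is a pair $(Q,A)$, where $A\in\Gamma$ and $AQ$ is a convex $d$-polytope of diameter at most $D$ whose facets lie on walls. We call $A$ its {\it frame} and $\ell(A)$ its {\it level}, and often write $Q$ for the pair. An affine map $\psi(x)=Cx+t$ with $C\in\Gamma$ and $t\in K^d$ acts on pairs by
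$$
\psi(Q,A)=(\psi Q,AC^{-1}).
$$
We say that $\psi$ is {\it admissible} for $(Q,A)$ if $AC^{-1}t\in\Lambda$. The image is then a cell, and $\psi$ is admissible for all cells of equal or higher level. Elements of $\Gamma$ are admissible for every cell.

Let $\D_0$ be the union of the $\Gamma$-orbits of $(E_1,I),\dots,(E_s,I)$. It is a dissection of $V\setminus\{0\}$, whose cells of level $j$ fill the closure of $\varphi^{-j}B\setminus\varphi^{-j-1}B$.

Call a dissection into cells {\it $R$-tame} if, whenever two cells $(Q,A)$ and $(Q',A')$ meet or coincide,
\begin{equation}\label{Tame}
|\ell(A)-\ell(A')|\le1\quad\text{and}\quad|A^*(v-v')^*|\le R
\end{equation}
for all vertices $v$ of $Q$ and $v'$ of $Q'$. In $\D_0$ there are finitely many such pairs modulo $\Gamma$, and (\ref{Tame}) is $\Gamma$-invariant. So we can fix
$$
R\ge(1+\kappa)c_3
$$
such that $\D_0$ is $R$-tame. From now on, tame means $R$-tame.

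\medskip\noindent{\it The subdivision rule.}
We {\it normalize} the corona or second corona of a cell $(Q,A)$ by applying $A$ to it. In a tame dissection, the vertices of a normalized second corona lie in $(N\nu^2)^{-1}\Lambda$ by (\ref{Vertex}). Their differences are bounded in $V$, and also in $V^*$ by (\ref{Tame}). The frames have levels between $-2$ and $2$. Since $\nu\Lambda$ has finite index in $(N\nu^2)^{-1}\Lambda$, we obtain:
\begin{itemize}
\item[(F)] In all tame dissections together, there are finitely many normalized second coronas, frames included, up to translation by $\nu\Lambda$.
\end{itemize}
By (F) and Lemma \ref{Interp}, there are $L,\delta>0$ such that the following hold for each cell $(Q,A)$ of each tame dissection. The map $A^*\circ f\circ A^{-1}$ is $L$-Lipschitz on $AQ$. The polytope $AQ$ contains a ball of radius $\delta$. The open $\delta$-neighborhood of $AQ$ is covered by the normalized corona. Using (\ref{Flat}), fix $m\ge2$ with
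\begin{equation}\label{Choice}
L\|(\varphi^m)^*\|\le\mu^m,\qquad\mu^{m-1}\delta>D+c_0.
\end{equation}
Note that $R$ was fixed before $L$, $\delta$ and $m$.

Let $(Q,A)$ be a cell of a tame dissection. Put
$$
\tilde A=\varphi^mA,\qquad P=\tilde AQ,\qquad h=\tilde A^*\circ f\circ\tilde A^{-1}:P\to V^*.
$$
By (\ref{Choice}), $h$ is $1$-Lipschitz. Let $x_0$ be the center of a ball of radius $\mu^m\delta$ in $P$. Choose $x_1,\dots,x_r\in P$ so that each point of $P$ is within distance $1$ of one of them. By (\ref{Cover}), choose $p_j\in\Lambda$ with
$$
|p_j-x_j|\le c_0,\qquad|p_j^*-h(x_j)|\le c_0\qquad(0\le j\le r),
$$
and put $B_j=p_j+B$. These polytopes cover $P$, and $B_0$ lies in the interior of $P$.

We make these choices once for each $\Lambda$-translation class of normalized coronas. If the normalized corona is translated by $p\in\Lambda$, we translate all $x_j$ and $p_j$ by $\varphi^mp$. Lemma \ref{Interp} shows that the translated choices are valid.

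The {\it successors} of $(Q,A)$ are the following cells.
\begin{itemize}
\item For $1\le i\le r$, cut $P\cap B_i$ along the facet hyperplanes of all $B_j$ with $j<i$ and $B_j\cap B_i\ne\emptyset$. Keep the $d$-dimensional parts $P'$ which lie in no $B_j$ with $j<i$. Each gives an {\it ordinary} successor $(\tilde A^{-1}P',\tilde A)$.
\item Put $\iota_Q(x)=\tilde A^{-1}(x+p_0)$. This map is admissible for all cells of non-negative level. The images under $\iota_Q$ of the cells of $\D_0$ of non-negative level are the {\it planted} successors.
\end{itemize}
The successors have disjoint interiors and cover $Q\setminus\{\iota_Q(0)\}$. They accumulate only at $\iota_Q(0)$. Their levels are at least $\ell(A)+m$, and we call the finitely many of level exactly $\ell(A)+m$ {\it outer}.

\begin{lem}\label{Step}
The successors of the cells of a tame dissection form a tame dissection.
\end{lem}

\begin{proof}
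They form a dissection of $U$ with one point removed from the interior of each cell. We claim that each outer successor $(Q_1,A_1)$ of $(Q,A)$ satisfies
\begin{equation}\label{Close}
|A_1^*(f(x)-v^*)|\le c_3\qquad(x\in Q_1,\ v\text{ a vertex of }Q_1).
\end{equation}

Put $P'=\tilde AQ_1$, which is a part of $P\cap B_i$ for some $i\ge0$, and let $z\in P'$. Let $W$ be the hyperplane of a facet of $P'$. If this facet lies in a facet of $P$, then $h$ maps it into $W^*$ by Lemma \ref{Interp}, so $\dist(h(z),W^*)\le D$. Otherwise $W=p_j+W_0$, where $W_0\in\A$ and $B_j$ meets $B_i$. Then $|z-x_j|\le2D+c_0$, and
$$
\dist(h(z),W^*)\le|h(z)-h(x_j)|+|h(x_j)-p_j^*|+c_2\le2D+2c_0+c_2.
$$
Each vertex $w$ of $P'$ is the intersection of $d$ of its facet hyperplanes. So (\ref{Vertex}) gives $|h(z)-w^*|\le c_3$. Since $A_1\tilde A^{-1}\in G$, this proves (\ref{Close}).

Now let two successors $(Q_1,A_1)$ and $(Q_2,A_2)$, possibly of different cells, share a point $x$. Suppose first that both are outer. Their predecessors meet, so their levels differ by at most $1$. The value $f(x)$ is the same for both. Hence (\ref{Close}) gives
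$$
|A_1^*(v_1-v_2)^*|\le c_3+\kappa c_3\le R
$$
for vertices $v_1$ of $Q_1$ and $v_2$ of $Q_2$. If one of the two is not outer, it lies in the interior of some $\iota_Q(B)$. Then both are images of cells of $\D_0$ under $\iota_Q$, and (\ref{Tame}) follows from the tameness of $\D_0$.
\end{proof}

\medskip\noindent{\it The hierarchy.}
Let $\D_{n+1}$ consist of the successors of the cells of $\D_n$. All $\D_n$ are tame by Lemma \ref{Step}. A {\it core} is either a set $\varphi^{-j}B$ with $j\in\Z$, of level $j$, or a set $\iota_Q(\varphi^{-j}B)$ with $j\ge0$ and $(Q,A)\in\bigcup_n\D_n$, of level $\ell(A)+m+j$. The cores and the cells of all $\D_n$ are called {\it pieces}.

The pieces form a tree under inclusion, and each is the union of its finitely many children. The children of a core of level $a$ are one core of level $a+1$ and some cells of level $a$. The children of a cell of level $a$ are one core and the ordinary successors, all of level $a+m$. The {\it pattern} of a piece is the family of all pieces contained in it, together with their levels.

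The way we made the choices has the following consequence.
\begin{itemize}
\item[(E)] Let $Q\in\D_n$, and let $\psi$ be admissible for $Q$. Suppose that $\psi Q\in\D_{n'}$ and that $\psi$ maps the corona of $Q$ onto that of $\psi Q$. Then $\psi$ maps the successors of $Q$ onto those of $\psi Q$, and $\iota_{\psi Q}=\psi\circ\iota_Q$.
\end{itemize}
By induction, each $C\in\Gamma$ preserves every $\D_n$ and permutes the pieces, lowering their levels by $\ell(C)$.

\begin{lem}\label{Local}
Let $Q\in\D_n$ and $\psi Q\in\D_{n'}$. Suppose that $\psi$ is admissible for all cells in the corona of $Q$, and that it maps the second corona of $Q$ onto that of $\psi Q$, frames included. Then $\psi$ maps the pieces in $Q$ onto the pieces in $\psi Q$, changing all levels by the same amount.
\end{lem}

\begin{proof}
By (E), $\psi$ respects the successors and the new cores of every cell in the corona of $Q$. Let $A$ be the frame of $Q$, let $Q_1$ be a successor of $Q$, and let $Q_2\in\D_{n+1}$ meet $Q_1$. Then $Q_2$ meets $Q$ and has level at least $\ell(A)-1+m$. So $AQ_2$ has diameter at most $\mu^{1-m}D<\delta$, and $Q_2$ meets no cell of $\D_n$ outside the corona of $Q$.

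Thus the second corona of $Q_1$ consists of successors of cells in the corona of $Q$. The same holds for $\psi Q_1$ and $\psi Q$. Hence the hypotheses pass from $Q$ to $Q_1$, and the lemma follows by induction.
\end{proof}

We draw two conclusions. The first is the following.
\begin{itemize}
\item[(C)] In any core of level $a$, the concentric core of level $a+2$ has a pattern which is a translate of the pattern of $\varphi^{-a-2}B$.
\end{itemize}
To see this, take a cell of $\D_0$ of level at least $2$. Its corona lies in the interior of $B$. So each $\iota_Q$ maps its second corona onto the second corona of its image, and Lemma \ref{Local} applies. The linear part of $\iota_Q$ lies in $\Gamma$, so it permutes the pieces and the sets $\varphi^{-j}B$. This proves (C).

The second conclusion is that the pieces of any fixed level $a$ have finitely many patterns up to translation. For cells there are finitely many frames of level $a$. Suppose that two cells have the same frame $A$ and that their normalized second coronas differ by $p\in\nu\Lambda$. Translation by $A^{-1}p$ is admissible for cells of level at least $a-1$, so Lemma \ref{Local} applies, and (F) gives the claim for cells. A core of level $a$ is the union of the core described in (C) and of finitely many cells of levels $a$ and $a+1$. These are placed as in $\varphi^{-a}B$, so the claim follows for cores as well.

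\medskip\noindent{\it The tiling.}
Let $\T$ be the set of pieces of non-negative level whose parent has negative level. They are convex polytopes with disjoint interiors, and their levels lie in $[0,m-1]$. Along a descending chain of pieces the level never decreases, and it increases at least at every second step. So each piece of negative level is a finite union of members of $\T$. The cores $\varphi^jB$ exhaust $V$, hence $\T$ is a tiling.

We say that two tiles have the same type if their patterns are translates of each other. We have seen that there are finitely many types. The group $G$ preserves pieces and levels, so $\T$ is $G$-symmetric. For $T\in\T$, the set $\varphi T$ is either a tile or a piece of level $-1$. In both cases it is a union of tiles, and these tiles and their types are read from the pattern of $T$. This is the subdivision property.

Next we prove FLC. The tiles meeting a ball of given radius are bounded in number and have connected union. So it is enough to show that there are finitely many pairs of distinct tiles $T,T'$ with a common point $x$, up to translation. If $T$ is a cell, put $Q=T$. If $T$ is a core, then $x$ is on its boundary, and we let $Q$ be a child cell of $T$ containing $x$. Define $Q'$ in the same way. The tiles $T$ and $T'$ have finitely many possible positions relative to $Q$ and $Q'$, so we only have to count the pairs $Q,Q'$.

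Both cells have levels in $[0,m-1]$. Let $Q\in\D_n$ and $Q'\in\D_{n'}$, say with $n\le n'$, and let $Q''$ be the cell of $\D_n$ containing $Q'$. It meets $Q$, so its level is at least $-1$. The level of $Q'$ exceeds that of $Q''$ by at least $m(n'-n)$. Therefore either $Q'=Q''$, or $Q''$ has level $-1$ and $Q'$ is one of its outer successors. In both cases the frame and the normalized corona of $Q''$ leave finitely many possibilities for $Q$ and $Q'$. Now (F) gives FLC.

Finally, any patch of $\T$ lies in $\varphi^jB$ for some $j\ge1$. By (C), every core of level at most $-j-2$ contains a translate of this patch with the same types. Hence so does every piece of level at most $-j-2-m$. The tiles of $\varphi^{j+2m+1}\T$ are such pieces. They cover $V$ and have bounded diameters, so $\T$ is repetitive.
\qed

\section{Proof of Theorem \ref{Rect}}

Clearly (b) implies (a). Assume (c), and let $O^k=I$ and $\nu=\mu^k$. Each conjugate of $\nu$ has the form $\lambda'^k$, where $\lambda'$ is conjugate to an eigenvalue of $\varphi$. If $|\lambda'|\ge\mu$, then $\lambda'$ is an eigenvalue by (P), and so $\lambda'^k=\nu$. Thus $\nu$ is a Perron number, and Theorem \ref{Main} gives (b).

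Assume (a). Condition (P) holds by \cite[Theorem 3.1]{KS}. It remains to show that $O$ has finite order, and we may suppose $d\ge2$. Fix a tile $T$. We use two standard facts \cite[Proposition 3.62 and Theorem 3.59]{AFP}. A bounded set whose boundary has finite $(d-1)$-dimensional measure has finite perimeter. At each point $x$ of its reduced boundary, with unit normal $u$, the sets $t(T-x)$ converge locally in measure to a half-space bounded by $u^\perp$ as $t\to\infty$. The normals $u$ span $\R^d$. Otherwise a directional derivative of the indicator function of $T$ would vanish, which is impossible for a bounded set of positive volume.

Fix such $x$ and $u$, and let $j\in\Z$. Choose a sequence $n\to\infty$ along which $O^n\to O^j$. By FLC, we may assume that the patches of $\T-\varphi^nx$ meeting the closed unit ball are translates of one patch, and that they converge to a translate $\mathcal P$ of it. Each point of $(O^ju)^\perp$ is a limit of boundary points of $\varphi^n(T-x)$, and these lie on tile boundaries of $\T-\varphi^nx$. Hence the open unit disc of $(O^ju)^\perp$ is covered by the boundaries of the tiles of $\mathcal P$.

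The number of tiles in $\mathcal P$ is bounded independently of $x$ and $j$. So there is $c>0$, depending only on $\T$, such that the boundary of some tile meets a hyperplane orthogonal to $O^ju$ in a set of measure at least $c$. Distinct hyperplanes meet in null sets, and there are finitely many types, each with a boundary of finite measure. Therefore the vectors $O^ju$, for all $j$ and all normals $u$, form a finite set. This set spans $\R^d$ and is permuted by $O$, so $O$ has finite order.
\qed

\section{Examples}

We begin with expansions which cannot be realized by polyhedra.

\begin{exam}\label{Diag}
Let $x_1\approx2.19869$ and $x_2\approx-1.91223$ be roots of $x^3-x^2-4x+3$. A self-affine tiling with expansion $\diag(x_1,x_2)$ is drawn in \cite[Figure 2]{KS}. For each $k\ge1$, the number $x_2^k$ has the conjugate $x_1^k$ of larger modulus. By Theorem \ref{Main}, no self-affine tiling with this expansion has polygonal tiles, although the matrix is diagonal.

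Similarly, $2+i$ is a complex Perron number, but $(2+i)/(2-i)$ is not a root of unity. By Theorem \ref{Rect}, every self-similar tiling with expansion $2+i$ has a tile whose boundary has infinite length.
\end{exam}

The remaining examples are realized by convex tiles.

\begin{exam}
Fix $n\ge3$ and put $a=2+2\cos(2\pi/n)$. For $r\ge2$, let $\mu_r>1$ be the positive root of $x^r=x+a$. A conjugate $z$ of $\mu_r$ satisfies $z^r=z+a'$ with $0<a'\le a$. If $|z|\ge\mu_r$, then equality holds in $|z|^r\le|z|+a$, and this forces $z=\mu_r$. So $\mu_r$ is a Perron number, and $a\in\Q(\mu_r)$. Since $\mu_r\to1$, Corollary \ref{Nfold} gives self-similar tilings by convex polygons with $n$-fold dihedral symmetry and inflation factor arbitrarily close to $1$.
\end{exam}

\begin{exam}
Let $n\ge4$ and $\zeta=e^{\pi i/n}$. For a class of substitution tilings with vertices in $\Z[\zeta]$, Pautze \cite{Pa} identified the multipliers of least modulus as $\zeta+\zeta^{-1}$ for odd $n$ and $1+\zeta$ for even $n$. Let $G$ be the dihedral group generated by $z\mapsto\zeta z$ and $z\mapsto\bar z$.

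For odd $n$, the number $\zeta+\zeta^{-1}=2\cos(\pi/n)$ is a Perron number, and Corollary \ref{Nfold} applies with $2n$ in place of $n$. For even $n$, put $\lambda=1+\zeta$. Multiplication by $\lambda$ normalizes $G$ because $\lambda/\bar\lambda=\zeta$. The number $\lambda^{4n}=(2+2\cos(\pi/n))^{2n}$ is a Perron number which generates $\Q(\cos(\pi/n))$. So Theorem \ref{Sym} applies in the basis $1,\zeta$. Thus for every $n\ge4$ the multiplier is realized by a $G$-symmetric self-similar tiling by convex polygons.
\end{exam}

\begin{exam}
The symmetry group of the icosahedron can be written over $\Q(\sqrt5)$, and it contains a rotation of trace $(1+\sqrt5)/2$. By Theorem \ref{Sym}, a dilation by $\mu>1$ is the expansion of an icosahedrally symmetric self-similar tiling of $\R^3$ by convex polytopes if and only if $\mu$ is a Perron number and $\sqrt5\in\Q(\mu)$.
\end{exam}

\end{document}
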